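# A short proof of the Claudon–Touzet structure theorem for Kähler foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Claudon and Touzet proved a de Rham type decomposition for homologically orientable, transversely Kähler foliations with quasi-negative transverse Ricci curvature. Their proof uses foliated harmonic maps, Siu-type rigidity and a doubly foliated Monge–Ampère equation. We prove the full theorem without these tools. A Bochner argument applied to the Casimir element of Molino's Lie algebra shows that the leaf closures are transversely complex. The moment map is then the projection onto the Hermitian symmetric factor.

## 1. Introduction

Let $X$ be a compact connected manifold with a transversely Kähler foliation $\mathcal F$ of complex codimension $n$ and normal bundle $N=TX/\mathcal F$. Let $\widetilde{\mathcal F}$ be the lifted foliation on the universal cover $\widetilde X$, and let $\Gamma=\pi_1(X)$. We assume throughout:

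- **(A1)** The transverse Ricci curvature is quasi-negative: $\mathrm{Ric}\le 0$ everywhere, and $\mathrm{Ric}$ is negative definite at some point.
- **(A2)** $\mathcal F$ is homologically orientable: the basic cohomology group $H^{2n}(X/\mathcal F)$ is nonzero.

**Theorem 1** (Claudon–Touzet [CT, Theorems A, B and C]).

1. *The closures of the leaves of $\mathcal F$ are the leaves of a regular foliation $\overline{\mathcal F}$. There is a second regular foliation $\mathcal G$ with $\mathcal G\cap\overline{\mathcal F}=\mathcal F$. Both are holomorphic for the transverse complex structure, and the splitting $N=\mathcal G/\mathcal F\oplus\overline{\mathcal F}/\mathcal F$ is orthogonal and parallel. The leaf space $X/\overline{\mathcal F}$ is a compact Kähler orbifold with quasi-negative Ricci curvature, and in particular is of general type.*
2. *The leaves of $\widetilde{\mathcal F}$ are closed, and $\widetilde X/\widetilde{\mathcal F}$ is a complete Kähler orbifold.*
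3. *There is a holomorphic isometry $\widetilde X/\widetilde{\mathcal F}\cong\mathscr K\times\mathscr H$. Here $\mathscr K$ is a complete Kähler orbifold with quasi-negative Ricci curvature, and $\mathscr H$ is a Hermitian symmetric space of noncompact type. The foliations induced by $\mathcal G$ and $\overline{\mathcal F}$ have leaves $\mathscr K\times\{\mathrm{pt}\}$ and $\{\mathrm{pt}\}\times\mathscr H$ respectively.*
4. *The group $\Gamma$ acts diagonally and isometrically. Its action on $\mathscr K$ is discrete and cocompact. The closure of its image in $\mathrm{Isom}(\mathscr H)$ contains $\mathrm{Isom}^0(\mathscr H)$, so every orbit in $\mathscr H$ is dense.*

Either factor may be a point.

### Previous work

For a compact complex manifold $M$ with ample canonical bundle, Nadel [Na] proved that $\mathrm{Aut}^0(\widetilde M)$ is semisimple. Frankel [Fr] then used harmonic maps to split off the corresponding bounded symmetric domain. Touzet [To] proved the foliated version of Nadel's theorem, using a $\partial\bar\partial$-lemma for basic currents.

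The only proof of Theorem 1 that I know of is the one in [CT]. It starts from Touzet's theorem and follows Frankel's strategy:

- It shows that the harmonic map heat flow preserves basic maps.
- It applies the theorems of Corlette and Labourie on the transverse frame bundle to obtain a basic equivariant harmonic map to a symmetric space.
- It proves that this map is holomorphic, using the rigidity results of Siu, Carlson–Toledo and Jost–Yau.
- It solves a Monge–Ampère equation along the fibres, and concludes with a Bochner argument and the orbifold de Rham theorem.

A shorter argument is given in [CT] for the special case of dense leaves.

### What is new

The contribution of this paper is the proof. It uses none of the machinery in this list, and no result of [CT], [Fr], [Na] or [To]. It rests on two observations about a $\Gamma$-invariant semisimple Lie algebra $\mathfrak g$ of holomorphic Killing fields.

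- The Casimir element of $\mathfrak g$ defines a holomorphic contravariant tensor on $X$, which vanishes by Bochner's argument. By linear algebra, *every* orbit of $\mathfrak g$ is then complex (Lemma 3).
- Since the orbits are complex, the moment map takes its values in a single adjoint orbit (Lemma 4). This orbit is $\mathscr H$. Thus the harmonic map is replaced by a map defined pointwise by a linear equation.

The other steps adapt known ideas. Lemma 1 is a vanishing theorem of Bochner–Kobayashi type like the one used in [To], with a cutoff function in place of the $\partial\bar\partial$-lemma. Lemma 2 follows the strategy of Nadel and Touzet. The root computation in Lemma 5 goes back to the work of Borel [Bo] and Koszul [Kz] on homogeneous Kähler manifolds. All of these lemmas are proved below.

## 2. Background

### General facts

Besides textbook Kähler geometry and semisimple Lie theory [He], we use three general facts about Riemannian foliations on compact manifolds. None of them involves a curvature hypothesis.

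**(F1) The divergence theorem.** *Under (A2), there is a smooth positive measure $dx$ on $X$ such that $\int_X\operatorname{div}V\,dx=0$ for every basic vector field $V$.* Here $\operatorname{div}$ is the transverse divergence.

This is a standard form of Masa's theorem [Ma]. If $X$ is oriented, that theorem gives a metric for which the leaves are minimal. By Rummler's formula [Td, Chapter 4], its leafwise volume form $\chi$ satisfies $\beta\wedge d\chi=0$ for every basic $(2n-1)$-form $\beta$. Take $dx=\omega^n\wedge\chi$, where $\omega$ is the transverse Kähler form, and apply Stokes' theorem to $\iota_V\omega^n\wedge\chi$. If $X$ is not orientable, push the measure forward from the orientation cover, where (A2) holds by averaging.

**(F2) Molino's sheaf** [Mo, Theorems 5.1 and 5.2, and Appendix D by É. Salem]. *The leaf closures are embedded submanifolds that partition $X$. There is a locally constant sheaf $\mathcal C$ of Lie algebras of transverse Killing fields with the following two properties.*

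- *If $\Lambda$ is the leaf closure through $x$, then $T_x\Lambda/\mathcal F_x=\{v(x):v\in\mathcal C_x\}$.*
- *On a local transversal, the small-time flow maps of a section of $\mathcal C$ are locally $C^1$-limits of holonomy maps.*

**(F3) Reeb stability** [MM, §§2.2–2.4]. *If all leaves of a Riemannian foliation are compact, then each leaf $\Lambda$ has a finite holonomy group $H$. It has a saturated neighbourhood $(\widetilde\Lambda\times D)/\pi_1(\Lambda)$, where $\widetilde\Lambda$ is the universal cover and $\pi_1(\Lambda)$ acts on the transversal ball $D$ through $H$. The leaf space is an orbifold with charts $D/H$.*

For the words "of general type" only, we use the same criterion as [CT]: a semipositive line bundle on a compact connected complex orbifold is big if it is positive at some point [Pu].

### Local identities

Functions, vector fields and tensors are basic unless stated otherwise. We compute with them on local leaf spaces, which are Kähler manifolds. We write $\langle\,,\rangle$, $J$ and $\nabla$ for the metric, complex structure and Levi-Civita connection. We put $\omega=\langle J\cdot,\cdot\rangle$ and $\Delta=\operatorname{div}\operatorname{grad}$.

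Let $-\lambda(x)$ be the largest eigenvalue of $\mathrm{Ric}$ at $x$. By (A1), the continuous function $\lambda$ is nonnegative and not identically zero. A holomorphic section $s$ of $(N^{1,0})^{\otimes r}$ satisfies Bochner's inequality
$$\Delta\log|s|^2\ \ge\ 2r\lambda\qquad\text{where }s\ne0. \tag{1}$$
Indeed, in holomorphic coordinates that are unitary at the given point,
$$\tfrac12\Delta\log|s|^2=\sum_j\frac{|\nabla_js|^2|s|^2-|\langle\nabla_js,s\rangle|^2}{|s|^4}-\sum_j\frac{\langle R_{j\bar j}s,s\rangle}{|s|^2}.$$
The first sum is nonnegative, and $\sum_jR_{j\bar j}$ acts by $\mathrm{Ric}$ on each tensor factor (see [Kb, Chapter III, §1]).

A *holomorphic Killing field* is a real vector field preserving $\langle\,,\rangle$ and $J$. Two such fields $u,v$ satisfy
$$d\big(\omega(u,v)\big)=\omega(\,\cdot\,,[u,v]), \tag{2}$$
$$2\,\mathrm{Ric}(Ju,v)=\operatorname{tr}\big(J\circ\nabla[u,v]\big). \tag{3}$$
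Identity (2) is Cartan's formula $\iota_{[u,v]}\omega=\mathcal L_u\iota_v\omega=d\,\iota_u\iota_v\omega$. For (3), differentiate $\operatorname{tr}(J\circ\nabla v)$ along $u$. Since $u$ preserves $J$ and $\nabla$, the result is the right side of (3). By the Killing identity $\nabla_u(\nabla v)=R(u,v)$, it is also $\operatorname{tr}(J\circ R(u,v))=2\,\mathrm{Ric}(Ju,v)$.

## 3. The splitting defined by an algebra of Killing fields

In this section, $\mathfrak g$ is **any** $\Gamma$-invariant Lie algebra of transverse holomorphic Killing fields on $\widetilde X$. For $x\in\widetilde X$, put
$$E_x=\{v(x):v\in\mathfrak g\}\subset N_x,\qquad \mathfrak k_x=\{v\in\mathfrak g:v(x)=0\}.$$
A Killing field is determined by its 1-jet at one point. Hence $\mathfrak g$ is finite-dimensional, and
$$(u,v)_x=\langle u,v\rangle(x)+\langle\nabla u,\nabla v\rangle(x)$$
is a smooth, basic, $\Gamma$-equivariant family of inner products on $\mathfrak g$. For $k\in\mathfrak g$, the derivative of the function $(u,v)$ along $k$ is $([k,u],v)+(u,[k,v])$. Therefore
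$$\operatorname{ad}k\ \text{ is skew-symmetric for }(\,,)_x\ \text{ whenever }k\in\mathfrak k_x. \tag{4}$$

The map $v\mapsto v^{1,0}$ extends to a complex Lie algebra homomorphism from $\mathfrak g_{\mathbb C}$ to the holomorphic vector fields. Each $P\in\mathfrak g^{\otimes r}$ thus defines a holomorphic section $s_P$ of $(N^{1,0})^{\otimes r}$ on $\widetilde X$.

### Vanishing

The following lemma is the only place where we integrate over $X$.

**Lemma 1.** *If $r\ge1$ and the line spanned by $P\in\mathfrak g^{\otimes r}$ is $\Gamma$-invariant, then $s_P=0$.*

*Proof.* Suppose not. Then $U=\{s_P\neq0\}$ is open, dense and $\Gamma$-invariant. Put
$$a=\log|s_P|^2\ \text{ on }U,\qquad b(x)=\log\,(P,P)_x\ \text{ on }\widetilde X.$$
A deck transformation changes $a$ and $b$ by the same additive constant. So $a-b$, $\nabla a$ and $\nabla b$ are $\Gamma$-invariant. In particular, $|\nabla b|$ is bounded.

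Fix a smooth nondecreasing function $\eta$ that equals $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. For $\varepsilon>0$, put
$$V=\eta\big(\varepsilon(a-b)\big)\,\nabla a.$$
This field vanishes near the zeros of $s_P$, so it defines a smooth basic vector field on $X$. Use (1) and the inequality $\langle\nabla a-\nabla b,\nabla a\rangle\ge-\frac14|\nabla b|^2$. On $U$ they give
$$\operatorname{div}V=\eta\,\Delta a+\varepsilon\eta'\,\langle\nabla a-\nabla b,\nabla a\rangle\ \ge\ 2r\lambda\,\eta\big(\varepsilon(a-b)\big)-C\varepsilon,$$
with $C$ independent of $\varepsilon$. Integrating by (F1) and letting $\varepsilon\to0$, we get $\int_{U/\Gamma}\lambda\,dx\le0$. This contradicts (A1), because $U$ is open and dense. ∎

### Semisimplicity

**Lemma 2.** *The Lie algebra $\mathfrak g$ is semisimple.*

*Proof.* Otherwise, let $\mathfrak a$ be the last nonzero term of the derived series of the radical. It is abelian and $\Gamma$-invariant. Among the points where $\mathrm{Ric}<0$, choose $x$ with $\dim\mathfrak a(x)$ maximal. Near $x$, the spaces $\mathfrak a(y)$ form a subbundle of $N$.

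Suppose that $k\in\mathfrak a$ vanishes at $x$, and put $A=(\nabla k)(x)$. Since $k$ is a section of this subbundle vanishing at $x$, the image of $A$ lies in $\mathfrak a(x)$. For $v\in\mathfrak a$ we have $Av(x)=[v,k](x)=0$. Thus $A^2=0$. As $A$ is skew-symmetric, $A=0$, and so $k=0$. Hence evaluation at $x$ is injective on $\mathfrak a$.

By (3), $\mathrm{Ric}(Ju,v)=0$ for $u,v\in\mathfrak a$. Since $\mathrm{Ric}$ is definite at $x$, this gives $\mathfrak a(x)\cap J\mathfrak a(x)=0$. A basis $v_1,\dots,v_r$ of $\mathfrak a$ is therefore linearly independent over $\mathbb C$ at $x$. So $P=v_1\wedge\dots\wedge v_r$ spans a $\Gamma$-invariant line and has $s_P(x)\ne0$. This contradicts Lemma 1. ∎

Let $B$ be the Killing form of $\mathfrak g$, and let $G=\mathrm{Aut}^0(\mathfrak g)$ be the adjoint group. Orthogonal complements in $\mathfrak g$ and $\mathfrak g_{\mathbb C}$ refer to $B$. By (4), $B$ is negative definite on $\mathfrak k_x$. Thus
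$$\mathfrak g=\mathfrak k_x\oplus\mathfrak p_x,\qquad \mathfrak p_x:=\mathfrak k_x^\perp.$$
We identify $\mathfrak p_x$ with $E_x$ by evaluation at $x$.

### The Casimir element

**Lemma 3.** *For every $x$, the space $E_x$ is $J$-invariant. The $\pm i$-eigenspaces $\mathfrak p^\pm\subset(\mathfrak p_x)_{\mathbb C}$ of $J$ are subalgebras of $\mathfrak g_{\mathbb C}$ normalized by $\mathfrak k_x$.*

*Proof.* Let $\mathfrak q=\{v\in\mathfrak g_{\mathbb C}:v^{1,0}(x)=0\}$. This is a subalgebra, and $\mathfrak q\cap\bar{\mathfrak q}=(\mathfrak k_x)_{\mathbb C}$.

The Casimir element $B^{-1}\in\mathfrak g\otimes\mathfrak g$ is fixed by all automorphisms of $\mathfrak g$. By Lemma 1, its image in $N_x^{1,0}\otimes N_x^{1,0}$ is zero. In other words, the bilinear form $B^{-1}$ on $\mathfrak g_{\mathbb C}^*$ vanishes on the annihilator of $\mathfrak q$. So $\mathfrak q^\perp$ is isotropic for $B$, that is,
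$$\mathfrak q^\perp\subset\mathfrak q.$$

Define $\mathfrak p^-=\mathfrak q^\perp$ and $\mathfrak p^+=\bar{\mathfrak q}^\perp$. The inclusion shows that evaluation at $x$ maps $\mathfrak p^-$ into $N_x^{0,1}$ and $\mathfrak p^+$ into $N_x^{1,0}$. Moreover,
$$\mathfrak p^++\mathfrak p^-=(\mathfrak q\cap\bar{\mathfrak q})^\perp=(\mathfrak p_x)_{\mathbb C}.$$
Hence $E_x$ is $J$-invariant, with eigenspaces $\mathfrak p^\pm$.

Finally, the invariance of $B$ gives $[\mathfrak q,\mathfrak p^-]\subset\mathfrak p^-$, and $\mathfrak q$ contains both $\mathfrak p^-$ and $\mathfrak k_x$. The assertions about $\mathfrak p^+$ follow by conjugation. ∎

### The moment map

For $u,v,w\in\mathfrak g$, evaluate (2) on $w$ and use $\mathcal L_w\omega=0$. This gives
$$\omega([w,u],v)+\omega(u,[w,v])=\omega(w,[u,v]).$$
So $(u,v)\mapsto\omega_x(u,v)$ is a 2-cocycle on $\mathfrak g$ for each $x$. By Whitehead's lemma and the equality $\mathfrak g=[\mathfrak g,\mathfrak g]$, there is a unique $\mu(x)\in\mathfrak g$ such that
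$$B\big(\mu(x),[u,v]\big)=\omega_x(u,v)\qquad\text{for all }u,v\in\mathfrak g. \tag{5}$$
This is the usual moment map. By uniqueness, $\mu:\widetilde X\to\mathfrak g$ is smooth and basic, and $\mu\circ\gamma=\gamma_*\circ\mu$ for $\gamma\in\Gamma$.

**Lemma 4.** *For all $x\in\widetilde X$ and $u\in\mathfrak g$,*
$$\ker d\mu_x=E_x^\perp,\qquad d\mu(u)=[\mu,u],\qquad \mathfrak k_x=\ker\operatorname{ad}\mu(x). \tag{6}$$
*The spaces $E_x$ form a subbundle $E\subset N$, and $\mu$ takes its values in a single $G$-orbit $\mathscr H\subset\mathfrak g$.*

*Proof.* Differentiate (5), using (2) and $\mathfrak g=[\mathfrak g,\mathfrak g]$. We obtain
$$B\big(d\mu(\xi),v\big)=\omega(\xi,v)\qquad(\xi\in N_x,\ v\in\mathfrak g).$$
Thus $\ker d\mu_x$ is the $\omega$-orthogonal of $E_x$. By Lemma 3, this equals $E_x^\perp$. Next, $B(d\mu(u),v)=\omega(u,v)=B([\mu,u],v)$, which is the second formula. The third follows from the first two, since $E_x\cap E_x^\perp=0$.

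By (6), the image of $d\mu_x$ is $[\mu(x),\mathfrak g]$. The functions $\operatorname{tr}\big((\operatorname{ad}\mu)^j\big)$ therefore have zero differential. So the characteristic polynomial of $\operatorname{ad}\mu(x)$ does not depend on $x$. Also $\mu(x)\in\mathfrak k_x$ by (6), so $\operatorname{ad}\mu(x)$ is semisimple by (4). Its rank is therefore constant, and this rank is $\dim E_x$.

Along a smooth path in $\widetilde X$, we can now write the $E$-component of the velocity as the value of a smooth family $u(t)\in\mathfrak g$. Then $\dot\mu=[\mu,u(t)]$, so $\mu$ stays in one adjoint orbit. ∎

In particular, $\mu:\widetilde X\to\mathscr H$ is a submersion, and $E^\perp$ is the transverse tangent bundle of its fibres. By (6), a field $k\in\mathfrak k_x$ vanishes on the whole fibre through $x$. Also, $\nabla_uk=[u,k]$ at $x$ for $u\in\mathfrak g$. Hence, for $k\in\mathfrak k_x$,
$$(\nabla k)(x)=0\ \text{ on }E_x^\perp,\qquad(\nabla k)(x)=-\operatorname{ad}k\ \text{ on }E_x=\mathfrak p_x. \tag{7}$$

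### The adjoint orbit is symmetric

**Lemma 5.** *For every $x$, the decomposition $\mathfrak g=\mathfrak k_x\oplus\mathfrak p_x$ is a Cartan decomposition. Moreover, $\mathfrak g$ has no nonzero compact ideal.*

*Proof.* Let $\mathfrak t$ be a maximal abelian subalgebra of $\mathfrak g$ containing $\mu(x)$. By (6), $\mathfrak t\subset\mathfrak k_x$. By (4), it is a Cartan subalgebra on which all roots are imaginary. By Lemma 3, there is a set $\Phi$ of roots with $\mathfrak p^\pm=\bigoplus_{\beta\in\Phi}\mathfrak g_{\pm\beta}$. Formula (7) gives
$$\operatorname{tr}(J\circ\nabla k)(x)=-2i\sum_{\beta\in\Phi}\beta(k)\qquad(k\in\mathfrak t_{\mathbb C}).$$

Let $\alpha\in\Phi$ and $0\ne e\in\mathfrak g_\alpha$. Then $\bar e\in\mathfrak g_{-\alpha}$, and $B(e,\bar e)$ is real and nonzero. The element $[e,\bar e]\in\mathfrak t_{\mathbb C}$ satisfies $\beta([e,\bar e])=B(e,\bar e)\,(\beta|\alpha)$, where $(\cdot|\cdot)$ is the positive definite inner product induced by $B$ on the real span of the roots. The complex bilinear extension of (3) now yields
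$$\mathrm{Ric}_x(e,\bar e)=-B(e,\bar e)\sum_{\beta\in\Phi}(\beta|\alpha). \tag{8}$$

We claim that the sum is positive. Suppose that $\beta\in\Phi$ and $(\beta|\alpha)<0$. The reflection of $\beta$ in $\alpha$ is a root $\beta'=\beta+j\alpha$ with $j>0$. By $\mathfrak{sl}_2$-theory, $\mathfrak g_{\beta'}=(\operatorname{ad}e)^j\mathfrak g_\beta$. Since $\mathfrak p^+$ is a subalgebra, $\beta'\in\Phi$. Moreover $(\beta'|\alpha)=-(\beta|\alpha)$, and $\beta'\neq\alpha$ because $-\alpha\notin\Phi$. Thus the negative terms cancel against distinct positive terms, and the term $(\alpha|\alpha)>0$ survives. This proves the claim.

Since $\mathrm{Ric}\le0$, formula (8) forces $B(e,\bar e)>0$. Distinct root spaces are orthogonal for the Hermitian form $B(u,\bar v)$. So $B$ is positive definite on $\mathfrak p_x$.

By (4), $\mathfrak k_x$ generates a relatively compact subgroup of $G$. It therefore lies in the compact part $\mathfrak k'$ of some Cartan decomposition. As $B$ is negative definite on $\mathfrak k'$, we have $\mathfrak k'\cap\mathfrak p_x=0$. Hence $\mathfrak k'=\mathfrak k_x$.

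A compact ideal lies in the compact part of every Cartan decomposition. Its elements therefore vanish at every point, so it is zero. ∎

### The splitting is parallel

**Lemma 6.** *The subbundles $E$ and $E^\perp$ are parallel.*

*Proof.* For a section $u$ of $E$, let $S(\xi,u)$ be the $E^\perp$-component of $\nabla_\xi u$. This defines a tensor with three properties:

- It is $\mathfrak g$-invariant, because $\mathfrak g$ preserves $E$ and the metric.
- It is complex linear in $u$, because $E$ is complex and $\nabla J=0$.
- It is symmetric on $E\times E$, because $E$ is involutive. Hence it is complex bilinear there.

Fix $x$. Lemmas 3 and 5 give $[\mathfrak p^\pm,\mathfrak p^\pm]\subset\mathfrak p^\pm\cap(\mathfrak k_x)_{\mathbb C}=0$ and $[\mathfrak p^+,\mathfrak p^-]\subset(\mathfrak k_x)_{\mathbb C}$. So the endomorphism of $\mathfrak g$ equal to $0$ on $\mathfrak k_x$ and to $J$ on $\mathfrak p_x$ is a derivation. It equals $\operatorname{ad}z$ for some $z\in\mathfrak g$. Since $[z,\mu(x)]=0$, we have $z\in\mathfrak k_x$.

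By (7), the operator $A=-(\nabla z)(x)$ equals $J$ on $E_x$ and $0$ on $E_x^\perp$. At $x$, the identity $\mathcal L_zS=0$ reads
$$S(A\xi,u)+S(\xi,Au)=A\,S(\xi,u)=0.$$
The left side equals $JS(\xi,u)$ if $\xi\in E_x^\perp$, and $2JS(\xi,u)$ if $\xi\in E_x$. So $S=0$. Thus $E$ is parallel, and so is $E^\perp$. ∎

### The global product

Fix a value $m=\mu(x_0)$, and put $\mathfrak p=\mathfrak p_{x_0}$. The submanifold $Y=\mu^{-1}(m)$ is a union of leaves of $\widetilde{\mathcal F}$. Let $\mathcal F_Y$ be the induced foliation on $Y$.

**Proposition 7.** *There is a diffeomorphism $\widetilde X\cong Y\times\mathscr H$, with second component $\mu$, that has the following properties.*

- *The leaves of $\widetilde{\mathcal F}$ are the sets $L\times\{h\}$, where $L$ is a leaf of $\mathcal F_Y$.*
- *The foliations defined by $E$ and $E^\perp$ have leaves $L\times\mathscr H$ and $Y\times\{h\}$ respectively.*
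- *The transverse Kähler structure is a product. The factor $\mathscr H$ is Hermitian symmetric of noncompact type, and $\mathrm{Isom}^0(\mathscr H)=G$.*

*Proof.* By Lemma 5, we have the polar decomposition $G=\exp(\operatorname{ad}\mathfrak p)\,K$. Here $K$ is the connected maximal compact subgroup with Lie algebra $\mathfrak k_{x_0}$, and it fixes $m$. For $u\in\mathfrak p$, the operator $\operatorname{ad}u$ is diagonalizable over $\mathbb R$. So $e^{\operatorname{ad}u}m=m$ implies $[u,m]=0$, and then $u=0$ by (6). Thus $\mathscr H=G/K$, and $u\mapsto e^{-\operatorname{ad}u}m$ is a diffeomorphism $\mathfrak p\to\mathscr H$.

Choose a Riemannian metric on $X$ inducing the given metric on $\mathcal F^\perp\cong N$. Its lift to $\widetilde X$ is complete. Represent each $u\in\mathfrak g$ by the ordinary vector field on $\widetilde X$ orthogonal to the leaves. Since $\langle\nabla_uu,u\rangle=0$, each trajectory of this field has constant speed. The field is therefore complete.

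Its time-one map $\varphi^u$ preserves $\widetilde{\mathcal F}$ and the transverse Kähler structure. By (6), $\mu\circ\varphi^u=e^{-\operatorname{ad}u}\circ\mu$. Hence
$$Y\times\mathfrak p\longrightarrow\widetilde X,\qquad(y,u)\longmapsto\varphi^u(y)$$
is a diffeomorphism. Its inverse is $x\mapsto(\varphi^{-u}(x),u)$, where $u\in\mathfrak p$ is determined by $\mu(x)=e^{-\operatorname{ad}u}m$. In particular, $Y$ is connected.

Identify $\mathfrak p$ with $\mathscr H$ as above. The leaves of $\widetilde{\mathcal F}$ and of $E^\perp=\ker d\mu$ are then as stated. The flows are tangent to the foliation defined by $E$, so each $L\times\mathscr H$ lies in one of its leaves. The dimensions agree, so these sets are exactly its leaves.

The two factors are orthogonal, complex and parallel, and $Y$ and $\mathscr H$ are connected. So the transverse Kähler structure is a product. By (6), the fields in $\mathfrak g$ project to the generators of the $G$-action on $\mathscr H$. The Kähler structure of $\mathscr H=G/K$ is therefore $G$-invariant. By Lemma 5, $\mathscr H$ is Hermitian symmetric of noncompact type, with $\mathrm{Isom}^0(\mathscr H)=G$ [He, Chapter V, §4 and Chapter VIII, §4]. ∎

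## 4. Proof of Theorem 1

Let $\mathfrak g$ be the algebra of global sections of the pull-back of Molino's sheaf $\mathcal C$ to $\widetilde X$. It is $\Gamma$-invariant. Its elements preserve $J$, since by (F2) their local flows are limits of holomorphic maps. So Section 3 applies.

**The two foliations.** The $\Gamma$-invariant bundles $E$ and $E^\perp$ define foliations $\overline{\mathcal F}$ and $\mathcal G$ on $X$, with intersection $\mathcal F$. These bundles are complex and parallel, hence holomorphic. By (F2), the leaf closures of $\mathcal F$ are compact connected integral manifolds of $\overline{\mathcal F}$ of full dimension. They are therefore its leaves.

By Proposition 7, $\overline{\mathcal F}$ is transversely Kähler, with transverse Ricci curvature $\mathrm{Ric}|_{E^\perp}$. This is quasi-negative. By (F3), $X/\overline{\mathcal F}$ is a compact Kähler orbifold. Its canonical bundle is semipositive and positive at some point, hence big. This proves (1).

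**The leaf space upstairs.** The leaves $L\times\mathscr H$ of the lift of $\overline{\mathcal F}$ are the components of the preimages of compact leaves, so they are closed. Hence the leaves $L\times\{h\}$ of $\widetilde{\mathcal F}$ are closed.

Let $\mathscr K=Y/\mathcal F_Y$. This is also the leaf space of the lift of $\overline{\mathcal F}$. Take a neighbourhood $(\widetilde\Lambda\times D)/\pi_1(\Lambda)$ of a leaf $\Lambda$ of $\overline{\mathcal F}$, as in (F3). Each component of its preimage in $\widetilde X$ is isomorphic to
$$(\widetilde\Lambda\times D)/\Pi,\qquad\Pi=\ker\big(\pi_1(\Lambda)\to\Gamma\big).$$
Its leaf space is $D/H'$, where $H'$ is the image of $\Pi$ in the finite holonomy group $H$.

Thus the preimage in $\mathscr K$ of the chart $D/H$ is a disjoint union of charts $D/H'$. It follows that $\mathscr K$ is a Hausdorff Kähler orbifold, and that $\mathscr K\to X/\overline{\mathcal F}$ is a Riemannian orbifold covering. The base is compact with quasi-negative Ricci curvature. So $\mathscr K$ is complete with quasi-negative Ricci curvature. Proposition 7 gives $\widetilde X/\widetilde{\mathcal F}\cong\mathscr K\times\mathscr H$, which proves (2) and (3).

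**The action on $\mathscr K$.** The group $\Gamma$ preserves both foliations and the transverse Kähler structure. It therefore acts diagonally, by holomorphic isometries. The quotient $\mathscr K/\Gamma=X/\overline{\mathcal F}$ is compact.

The group permutes the disjoint charts $D/H'$ above $D/H$. The stabilizer of one chart acts on it through the finite group $H/H'$. An isometry of the connected orbifold $\mathscr K$ is determined by its restriction to a nonempty open set. So the image of $\Gamma$ in $\mathrm{Isom}(\mathscr K)$ is discrete and acts properly discontinuously.

**The action on $\mathscr H$.** Fix $v\in\mathfrak g$ and a small transversal $T$ through a point $x\in\widetilde X$. Identify $T$ with its image in $X$. For small $t$, (F2) gives holonomy maps $f_j$ of $\mathcal F$ that converge near $x$, in the $C^1$ topology, to the time-$t$ flow $f$ of $v$ on $T$.

The germ of $f_j$ at $x$ is defined by a path in a leaf. Lifting this path to $\widetilde X$ gives an element $\gamma_j\in\Gamma$ with
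$$\mu\circ f_j=(\gamma_j)_*\circ\mu\quad\text{near }x,$$
because $\mu$ is basic and equivariant. On the other hand, $\mu\circ f=e^{-t\operatorname{ad}v}\circ\mu$ by (6).

Since $\mu|_T$ is a submersion, the 1-jets at $\mu(x)$ of the isometries $(\gamma_j)_*$ of $\mathscr H$ converge to that of $e^{-t\operatorname{ad}v}$. Hence $(\gamma_j)_*\to e^{-t\operatorname{ad}v}$ in $\mathrm{Isom}(\mathscr H)$. These limits generate $G=\mathrm{Isom}^0(\mathscr H)$, which acts transitively on $\mathscr H$. This proves (4). ∎

**Remark.** Section 3 also recovers the Nadel–Frankel splitting of the universal cover of a compact complex manifold $X$ with ample canonical bundle. Take the foliation by points and the Kähler–Einstein metric. By Yau's Schwarz lemma for volume forms, every biholomorphism of $\widetilde X$ is an isometry. Let $\mathfrak g$ consist of all holomorphic Killing fields on $\widetilde X$. Proposition 7 gives $\widetilde X\cong Y\times\mathscr H$. The Lie algebra of $\mathrm{Aut}(Y)$ lies in $\mathfrak g$ and is tangent to $E^\perp$, so it is zero. Thus $\mathrm{Aut}(Y)$ is discrete.
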